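# A variational method for meanders, and a proof that their connectivity is at least 3.49

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of compact foldings of a strip of $n$ stamps, or of meanders with $n$ bridges, grows like $R^n$. Golinelli's Monte Carlo simulations gave $R=3.5019(2)$, while the best published lower bound is $R\ge 3.373$. We prove that $R\ge 3.49$, for a semi-infinite or an infinite river. In particular, the growth constant of closed meanders per pair of bridges exceeds $12.18$, against $11.380$ previously. Random sampling is replaced by a variational criterion, which is tested on a pair of $3\times3$ matrices. No computer is used.

**Keywords:** folding, meanders, connectivity, variational method, matrix product state

## 1. Introduction

In the statistical mechanics of folded objects, the first quantity one asks for is the entropy per monomer. For a compactly folded polymer, the simplest model is a strip of stamps piled on a single stamp. Its foldings correspond to meanders, the configurations of a closed road crossing a river. The entropy is $\ln R$, where the connectivity $R$ is the growth factor of the number of meanders per bridge.

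The value of $R$ is known only numerically. With a population Monte Carlo method reaching 400 bridges, Golinelli [1] found $R=3.5019(2)$ for a semi-infinite river. Jensen's transfer matrix enumeration [2] later gave $R_0^2\approx12.26287$, that is $R_0\approx3.5018$, for an infinite river. Exact values of the exponents were predicted in [3], but none for the connectivity. All these results rest on extrapolation or on field theory.

Rigorous bounds are much weaker. Albert and Paterson [4] proved $11.380\le R_0^2\le12.901$. Their upper bound was recently lowered to $12.806$ [5]. Their lower bound, $R_0\ge3.373$, appears to be the best published one for either river.

We prove the following.

**Theorem.** $R\ge R_0\ge3.49$. In particular, $R_0^2>12.18$.

This is within $0.35\%$ of Golinelli's estimate, and about ten times closer to it than the bound of [4].

Several of the tools are classical:

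- bipolar orientations and the marking of their corners [6, 7];
- the inversion formula for heaps of pieces [8];
- reflection positivity [9];
- Baxter's matrix product trial states [10], which give rigorous lower bounds for models on a fixed lattice [11].

For meanders the lattice itself fluctuates, and the usual Rayleigh quotient is not available. We replace it by a criterion based on analytic continuation (Proposition 4). This criterion and the resulting bound are the contribution of the paper. The preparatory lemmas are proved in full.

Section 2 contains the definitions. Section 3 relates meanders to a growth process on words. Section 4 describes the variational method, and Section 5 applies it.

## 2. Definitions

A *meander* is a simple closed curve, the road, which crosses a straight river at $n$ bridges. It is considered up to deformation. Let $M_n$ count meanders for a semi-infinite river, as in [1], and let $m_n$ count them for an infinite river. The latter are the *closed* meanders: $m_2=1$, $m_4=2$, $m_6=8$, and $m_n=0$ for odd $n$. Put

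$$R=\lim M_n^{1/n},\qquad R_0=\lim m_{2n}^{1/2n}.$$

Both limits exist by supermultiplicativity. Closed meanders are exactly those that do not wind around the source. Hence $M_n\ge m_n$ and $R\ge R_0$, and it suffices to bound $R_0$.

A *plane bipolar orientation* is a plane acyclic directed graph with one source and one sink, both on the outer face. Multiple edges are allowed. We draw edges upwards and use the following standard facts [6].

- At each vertex, the outgoing edges are consecutive, and so are the incoming ones.
- Each inner face is bounded by two directed paths, its left and right sides, which meet only at their ends.
- The outer face is bounded by two directed paths from source to sink, the left and right boundaries. These may share edges.
- If there is an inner face, then some inner face has its whole left side on the left boundary.

## 3. An exact construction by words

### 3.1 Slabs

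A *letter* is a pair of bits $ab$. On an edge, $a$ is attached to the lower end and $b$ to the upper end. A *side of type $ab$* is one of the following words of odd length:

$$(ab),\qquad (a0)(00)(0b),\qquad (a0)(00)^3(0b),\qquad\dots$$

A *move* replaces, inside a word, a side of type $ab$ by a side of type $\bar a\bar b$, where $\bar a=1-a$. The reverse of a move is a move.

A *slab* from $W$ to $W'$ is a plane bipolar orientation with a letter on each edge, such that:

- the left and right boundaries, read upwards, spell $W$ and $W'$;
- across each inner face, the left side is changed into the right side by a move.

A single point is the only slab from the empty word to itself. Slabs can be glued along equal boundary words, cut along a directed path from source to sink, and reflected from left to right.

**Lemma 1.** *There are at most $m_{e+1}$ slabs with $e$ edges from $(00)$ to $(00)$.*

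*Proof.* Along the outgoing edges of a vertex, the bits $a$ alternate. The first and last of them are $0$, because the vertex is either the source or an interior vertex of a side of each adjacent face. So every vertex other than the sink has odd out-degree. Likewise, every vertex other than the source has odd in-degree. Add a root edge joining source and sink. All vertices and faces now have even degree.

Draw the medial graph, with one crossing on each edge and one arc in each corner. Its faces, which we call *cells*, correspond to the vertices and faces of the map. Each cell has an even number of sides. We can therefore colour the arcs "river" and "road" so that the colours alternate around each crossing. Each colour forms a family of disjoint simple closed curves.

Call the four cells at the root crossing *root cells*. Every other cell marks two of its arcs:

- a vertex marks the two corners between its incoming and its outgoing edges;
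- an inner face marks its bottom and top corners.

No arc is marked twice. The two arcs marked by a cell are separated by an odd number of crossings, so they have different colours.

Suppose that a river curve avoids the root crossing. On the side away from the root, choose an innermost river curve. The disc it bounds contains no root cell. If it contains $k$ road arcs, these cut it into $k+1$ cells. Each cell must mark a different one of the $k$ arcs, which is impossible. So there is a single river and, by the same argument, a single road. Opening the river just before the root crossing gives a closed meander with $e+1$ bridges.

It remains to recover the slab. The meander determines the rooted map. On each side of the river, the cells form a tree whose edges are the road arcs. Since no arc is marked twice, the road mark of each non-root cell points along this tree towards the two adjacent root cells. This determines the road marks, and the river marks are found in the same way.

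The marks show where the direction of the edges changes around each vertex, so they determine the orientation. The letters are then determined from left to right. ∎

### 3.2 The generating kernel

Give an inner face with sides of lengths $i$ and $j$ the weight $x^{(i+j)/2}$. The weight of a slab is the product over its faces. For a slab with $e$ edges from $W$ to $W'$, it equals $x^{e-(|W|+|W'|)/2}$. Let $\Lambda(W,W')$ be the total weight of the slabs from $W$ to $W'$.

**Lemma 2.** *If $0<x<1/R_0$, every $\Lambda(W,W')$ is finite.*

*Proof.* Every word is a factor of a word reachable from $(00)$. Indeed, take a spare letter and apply, if necessary, a move of length one. We can then expand it into a side of length three whose first letter is either $00$ or $10$, as we choose. A move of length one turns that letter into $11$ or $01$. Thus any letter can be produced, followed by a new spare letter, and we repeat.

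Fix a slab $D$ from $(00)$ to some $UWV$. Fix also a slab $S_0$ from $W$ to $W'$; if there is none, there is nothing to prove. For any slab $S$ from $W$ to $W'$, glue in succession $D$, $S$, the mirror image of $S_0$ and the mirror image of $D$, leaving $U$ and $V$ unchanged in the middle.

This gives a slab from $(00)$ to $(00)$ with a fixed number of extra edges. We recover $S$ by removing the fixed pieces. Lemma 1 now gives convergence. ∎

## 4. Variational method

Throughout this section, $\rho>R_0$ and $x=1/\rho$. We derive a consequence of this assumption which can be tested on small matrices.

### 4.1 A positive form

Call a slab *thin* if it is a vertical chain of blocks, each block being a single edge or a single face. Define

$$I(W,W')=\sum_{\text{thin slabs from }W\text{ to }W'}(-1)^{\#\text{faces}}\times\text{weight}.$$

This is a finite sum, symmetric in $W$ and $W'$.

**Lemma 3.** *For every real function $\varphi$ on words with finite support, $\varphi^TI\varphi\ge0$.*

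*Proof.* We first show that $I\Lambda=1$. A thin slab followed by an arbitrary slab is the same thing as one slab, together with a subset of those of its faces whose left sides lie on the left boundary. If the slab has a face, there is at least one such face, and the signs cancel. Only the slab without faces remains.

Next we show that $\Lambda$ is positive. In a slab, start from the source and choose an outgoing edge uniformly at each step, until the sink is reached. Suppose that at a vertex $v$ this path leaves $l_v$ outgoing edges on its left and $r_v$ on its right. The probability of the path is

$$\prod_v\frac1{l_v+r_v+1}=\int\prod_v\tau_v^{\,l_v}\,\tau_v^{\,r_v}\,d\tau_v ,$$

with each $\tau_v$ in $[0,1]$. These probabilities sum to one.

Cut the slab along the path, whose word we call $V$, and reflect the right-hand part. This gives

$$\Lambda(W,W')=\sum_V\int\beta_\tau(W,V)\,\beta_\tau(W',V)\,d\tau ,$$

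where $\beta_\tau(W,V)$ is the sum, over slabs from $W$ to $V$, of the weight multiplied by $\prod_v\tau_v^{\,l_v}$. Hence $\eta^T\Lambda\eta\ge0$ whenever $|\eta|^T\Lambda|\eta|<\infty$.

Take $\eta=I\varphi$. A slab from $W$ to $W'$ can be written as thin, then arbitrary, then thin, in at most $2^{|W|+|W'|}$ ways. So Lemma 2 gives absolute convergence, and

$$\varphi^TI\varphi=\varphi^TI\Lambda I\varphi=\eta^T\Lambda\eta\ge0.\qquad∎$$

Let $\mathcal H$ be the Hilbert space obtained from the form $I$ by removing null vectors and completing. Write $[W]$ for the vector of the word $W$. The vector $[\varnothing]$ has norm one and is orthogonal to every other $[W]$.

### 4.2 Matrix trial states

Choose a real invertible diagonal matrix $N=\operatorname{diag}(n_1,\dots,n_d)$ and a real $d\times d$ matrix $w$. Put

$$g_i(s)=\frac1{1-sn_i^2},\qquad A(X)=X+wXw^T,\qquad B(X)=wX+Xw^T.$$

On real symmetric matrices $X$, define the quadratic forms

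$$K(X)=\sum_{i,j}\frac{X_{ij}^2}{n_in_j},\qquad E(X)=\sum_{i,j}A(X)_{ij}^2,\qquad F_s(X)=\sum_{i,j}g_i(s)g_j(s)B(X)_{ij}^2,$$

$$Q_s=\frac Ks+F_s-\rho E.\tag{1}$$

We write $Q_s(X,Y)$ for the associated bilinear form.

**Proposition 4.** *Let $\rho>R_0$, and let $s_1>0$ satisfy $s_1n_i^2<1$ for all $i$. Suppose that $Q_s$ is nondegenerate for every $s\in(0,s_1]$. Then there is a symmetric matrix $Y$ with $Y_{11}=1$ such that*

$$Q_{s_1}(Y,Z)=0\ \text{ whenever }Z_{11}=0,\qquad Q_{s_1}(Y)\le\frac1{s_1n_1^2}.\tag{2}$$

*Proof.* **The trial state.** Associate the matrix $N(w^T)^bw^a$ with the letter $ab$. For a word $W$, let $\Pi(W)$ be the product of these matrices, with the first letter on the right. For $v\in\mathbb R^d$, put

$$u^v(z)=\sum_W(z\sqrt\rho)^{|W|}\,\Pi(W)v\;[W]\ \in\mathcal H^d .$$

The number of thin slabs grows at most exponentially with the lengths of their boundaries, so this series converges for small $z$. Its Gram matrices are

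$$X^{v,v'}_{ij}(z,z')=\langle u_i^v(z),u_j^{v'}(z')\rangle .$$

A side of type $ab$ and length $i$ has matrix $N(w^T)^bN^{i-1}w^a$. Summing with weight $z^i$ over odd $i$ gives $zN(w^T)^bG_zw^a$, where $G_z=(1-z^2N^2)^{-1}$.

Now split off the top block of a thin slab. An edge contributes a factor $\rho$. For a face, the powers of $\rho$ cancel against its weight, leaving the sign $-1$. We obtain

$$(1-T_{z,z'})X^{v,v'}(z,z')=vv'^T,\tag{3}$$

where

$$T_{z,z'}X=zz'N\Big[\rho\big(A(X)+w^TA(X)w\big)-w^TG_zB(X)G_{z'}-G_zB(X)G_{z'}w\Big]N .$$

The operator $T_{z,z}$ preserves symmetric matrices. For symmetric $X,Z$ and $s=z^2$, cyclicity of the trace gives

$$\operatorname{Tr}\big(Z\,N^{-1}[(1-T_{z,z})X]N^{-1}\big)=s\,Q_s(Z,X).\tag{4}$$

**Continuation.** We claim that all the $u^v$ extend analytically along $[0,\sqrt{s_1}]$. Suppose that they extend along $[0,z_*)$, with $0<z_*\le\sqrt{s_1}$. Equation (3) persists there. It shows that $1-T_{z,z}$ is onto, and hence invertible, for $z<z_*$.

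By (4) and the hypothesis, $1-T_{z_*,z_*}$ is invertible on symmetric matrices. So $X^{v,v}(z,z)$ stays bounded as $z\uparrow z_*$. By Cauchy–Schwarz, so does $X^{v,v'}(z,z)$. Thus $(1-T_{z,z})^{-1}$ stays bounded on all matrices, and $1-T_{z_*,z_*}$ is invertible.

By (3), $X^{v,v}$ is then analytic in a complex neighbourhood of $(z_*,z_*)$. Cauchy's estimates give constants $C,\delta>0$ such that, for all real $z<z_*$ close to $z_*$,

$$\|\partial^ku^v(z)\|^2=\partial_z^k\partial_{z'}^k\operatorname{Tr}X^{v,v}(z,z')\big|_{z'=z}\le C\,(k!)^2\delta^{-2k}.$$

The Taylor series of $u^v$ at such a point converges beyond $z_*$. This proves the claim.

**Conclusion.** Take $v=e_1$, $z=z'=\sqrt{s_1}$, and write $X=X^{v,v}(z,z)$. The identity $\langle u^v_1(z),[\varnothing]\rangle=1$ persists under continuation. Hence $X_{11}=\|u^v_1(z)\|^2\ge1$. By (3) and (4),

$$Q_{s_1}(Z,X)=\frac{Z_{11}}{s_1n_1^2}$$

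for every symmetric $Z$. The matrix $Y=X/X_{11}$ satisfies (2). ∎

To prove $R_0\ge\rho$, it is therefore enough to find $N$, $w$ and $s_1$ for which $Q_s$ remains nondegenerate on $(0,s_1]$ while (2) has no solution.

## 5. Results

### 5.1 A scalar trial state

Take $d=1$, $N=1$ and $w^2=1/3$. Then

$$Q_s(1)=\frac1s+\frac4{3(1-s)^2}-\frac{16}9\rho .$$

The minimum over $0<s<1$ is $6-16\rho/9$, attained at $s=1/3$. If $\rho<27/8$, the form never degenerates. It also exceeds $1/s$ when $s$ is close to $1$, so (2) fails. Hence $R_0\ge27/8$, which already gives $R_0^2>11.39$.

### 5.2 A trial state of dimension three

We now prove the theorem. Take $\rho=3.49$, $s_1=1.6$ and

$$N=\operatorname{diag}(0.612,\,-0.45,\,0.30),\qquad w=\begin{pmatrix}0.39&0.31&0.15\\0.47&-0.03&-0.15\\0.29&-0.42&0.11\end{pmatrix}.$$

These values come from a rough optimization, which plays no part in the proof.

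Let $S_{ij}$ be the symmetric matrix with entry $1$ at $(i,j)$ and $(j,i)$, and $0$ elsewhere. Put

$$X^*=\begin{pmatrix}1&-0.039&0.061\\-0.039&0.251&-0.033\\0.061&-0.033&0.051\end{pmatrix},$$

$$\mathcal V=\operatorname{span}(S_{22},S_{33},S_{13}),\qquad\mathcal N=\operatorname{span}(S_{12},S_{23}).$$

The tables below contain all the data needed. Each value of a bilinear form is a sum of six products, with the last three columns counted twice. The first table is exact. All other computed numbers are rounded to the last digit shown, and the inequalities leave room for this rounding.

| entry | 11 | 22 | 33 | 12 | 13 | 23 |
|---|---|---|---|---|---|---|
| $A(X^*)$ | 1.1720064 | 0.4654752 | 0.1964349 | 0.1380072 | 0.1513675 | 0.1121891 |
| $A(S_{11})$ | 1.1521 | 0.2209 | 0.0841 | 0.1833 | 0.1131 | 0.1363 |
| $A(S_{22})$ | 0.0961 | 1.0009 | 0.1764 | −0.0093 | −0.1302 | 0.0126 |
| $A(S_{33})$ | 0.0225 | 0.0225 | 1.0121 | −0.0225 | 0.0165 | −0.0165 |
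| $A(S_{12})$ | 0.2418 | −0.0282 | −0.2436 | 1.134 | −0.0739 | −0.2061 |
| $A(S_{13})$ | 0.117 | −0.141 | 0.0638 | 0.012 | 1.0864 | 0.0082 |
| $A(S_{23})$ | 0.093 | 0.009 | −0.0924 | −0.051 | −0.0289 | 1.0597 |
| $B(X^*)$ | 0.77412 | −0.04182 | 0.07432 | 0.51967 | 0.3343 | −0.09835 |
| $B(S_{11})$ | 0.78 | 0 | 0 | 0.47 | 0.29 | 0 |
| $B(S_{22})$ | 0 | −0.06 | 0 | 0.31 | 0 | −0.42 |
| $B(S_{33})$ | 0 | 0 | 0.22 | 0 | 0.15 | −0.15 |
| $B(S_{12})$ | 0.62 | 0.94 | 0 | 0.36 | −0.42 | 0.29 |
| $B(S_{13})$ | 0.30 | 0 | 0.58 | −0.15 | 0.50 | 0.47 |
| $B(S_{23})$ | 0 | −0.30 | −0.84 | 0.15 | 0.31 | 0.08 |

| weight | 11 | 22 | 33 | 12 | 13 | 23 |
|---|---|---|---|---|---|---|
| $1/(n_in_j)$ | 2.669913 | 4.938272 | 11.111111 | −3.631082 | 5.446623 | −7.407407 |
| $g_ig_j$ at $s=1$ | 2.556269 | 1.572312 | 1.207584 | 2.004807 | 1.756960 | 1.377932 |
| $(g_ig_j)'$ at $s=1$ | 3.061558 | 0.798478 | 0.238863 | 1.709603 | 1.225892 | 0.486162 |
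| $g_ig_j$ at $s=1.6$ | 6.22726 | 2.18830 | 1.36475 | 3.69149 | 2.91524 | 1.72814 |

We shall use weighted diagonal dominance. For a symmetric matrix $H$ and positive weights $p_i$, the following holds in the sense of quadratic forms:

$$H\ \ge\ \operatorname{diag}\Big(H_{ii}-\sum_{j\ne i}|H_{ij}|\,p_j/p_i\Big).\tag{5}$$

**(a) $Q_s$ is negative definite on $\mathcal N$ for $0<s\le1.6$.**

On $\mathcal N$ the form $K$ is negative, and $F_s$ increases with $s$. Hence, on this space,

$$Q_s\le Q_{1.6}=\begin{pmatrix}-7.66&0.86\\0.86&-15.27\end{pmatrix}<0 .$$

**(b) $Q_s$ is positive definite on $\mathbb RX^*\oplus\mathcal V$ for $0<s\le1.6$.**

Let $F'$ be the derivative of $F_s$ at $s=1$; it is positive semidefinite. Each $g_ig_j$ is convex, so $F_s\ge F_1+(s-1)F'$. With $t=1-s\in[-0.6,1)$, this gives

$$sQ_s\ \ge\ P(t):=Q_1+tL+t^2F',\qquad L=K-F'-Q_1 .$$

The only delicate entry is

$$Q_1(X^*)=3.023284+3.043478-3.49\times1.737942\approx0.001345 .$$

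In the basis $(X^*,S_{22},S_{33},S_{13})$,

$$Q_1=\begin{pmatrix}0.001345&-0.00010&-0.00200&-0.00145\\-0.00010&2.058&-0.521&0.671\\-0.00200&-0.521&7.725&-0.122\\-0.00145&0.671&-0.122&4.736\end{pmatrix},$$

$$L=\begin{pmatrix}-0.02224&0.647&0.427&-0.154\\0.647&2.377&0.459&-0.320\\0.427&0.459&3.298&-0.023\\-0.154&-0.320&-0.023&4.897\end{pmatrix},$$

$$F'=\begin{pmatrix}3.04418&0.593&0.141&0.820\\0.593&0.503&0.061&-0.351\\0.141&0.061&0.089&0.146\\0.820&-0.351&0.146&1.261\end{pmatrix}.$$

Let $H(t)$ be the lower $3\times3$ block of $P(t)$. For $t\ge-0.6$, its derivative is at least the corresponding block of $L-1.2F'$. That block is diagonally dominant with positive diagonal, so $H(t)$ is increasing. Moreover,

$$H(-0.6)=\begin{pmatrix}0.813&-0.774&0.737\\-0.774&5.778&-0.056\\0.737&-0.056&2.252\end{pmatrix}.$$

Apply (5) with $p=(1,0.18,0.4)$ to $H(-0.6)$ and to $H(0)$. We get $H(t)\ge D$, where

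$$D=\operatorname{diag}(0.37,\,1.3,\,0.37)\ \text{ for }t\le0,\qquad D=\operatorname{diag}(1.6,\,4.5,\,2.9)\ \text{ for }t\ge0 .$$

The off-diagonal part of the first row of $P(t)$ is $r+t\,c(t)$. Here $r$ comes from $Q_1$, and

$$c(t)=(0.647+0.593t,\ \ 0.427+0.141t,\ \ -0.154+0.820t).$$

In the norm $\|y\|^2=yD^{-1}y^T$, we have $\|r\|\le0.0031$. The function $\|c(t)\|^2$ is convex on each of the two intervals. Its endpoint values are below $1.46$ and $1.35$ on $[-0.6,0]$, and below $0.32$ and $1.20$ on $[0,1]$. Hence $\|c(t)\|\le1.23$ throughout.

The Schur complement of $H(t)$ in $P(t)$ is therefore at least

$$0.00134-0.0223|t|+3.04t^2-(0.0031+1.23|t|)^2\ \ge\ 0.0013-0.03|t|+1.5t^2 .$$

The last polynomial has negative discriminant, so it is positive. This proves (b).

The space of symmetric matrices has dimension six. By (a) and (b), $Q_s$ has two negative and four positive eigenvalues. It is thus nondegenerate for all $s\in(0,1.6]$.

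**(c) Condition (2) has no solution.**

Put $\lambda=1/(1.6\,n_1^2)$. In the basis $(S_{11},S_{22},S_{33},S_{13})$, the form $Q_{1.6}(X)-\lambda X_{11}^2$ has matrix

$$\begin{pmatrix}0.629&-0.031&-0.120&0.521\\-0.031&0.656&-0.476&0.376\\-0.120&-0.476&3.634&0.022\\0.521&0.376&0.022&1.844\end{pmatrix}.$$

By (5) with $p=(1,1,1/3,0.6)$, this matrix is positive definite. So $Q_{1.6}>\lambda$ on the affine space $S_{11}+\mathcal V$.

Suppose that $Y$ satisfies (2). Write $Y=Y_++Y_-$, with $Y_+\in S_{11}+\mathcal V$ and $Y_-\in\mathcal N$. Since $Q_{1.6}(Y,Y_-)=0$, part (a) gives

$$Q_{1.6}(Y_+)=Q_{1.6}(Y)+Q_{1.6}(Y_-)\le\lambda ,$$

which is a contradiction.

By Proposition 4, the assumption $3.49>R_0$ is false. Hence $R\ge R_0\ge3.49$, and $R_0^2\ge12.1801$. ∎

## 6. Conclusion

We have turned the convergence of the meander series into the positivity of an explicit form on words, and tested that form on matrix product states. A scalar state gives $R\ge3.375$, and a state of dimension three gives $R\ge3.49$. The inequality involves neither statistical error nor extrapolation in the size. Combined with [5], it gives

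$$12.18<R_0^2\le12.806 .$$

The result stops short of the sharpest numerical conclusion of [1], namely $R>7/2$. It says nothing about the configuration and winding exponents, and it does not prove $R=R_0$. Proposition 4 holds in every dimension, so a larger trial state, found and checked by computer, is a natural way to try to pass $7/2$.
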